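\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\ve}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\begin{document}

\begin{center}
{\LARGE\bf Asymptotics for the gaps of the Markov\\[4pt] and Lagrange spectra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} Moreira proved that the parts of the Markov and Lagrange spectra below $t$ have the same Hausdorff and box dimension $d(t)$. We sharpen this to an asymptotic formula. Whenever $0<d(t)<1$, the $\ve$-neighbourhood of either set has length asymptotic to a positive constant times $\ve^{1-d(t)}/\log(1/\ve)$. Consequently its $n$-th largest gap is asymptotic to a constant times $(n\log n)^{-1/d(t)}$.

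\section{Introduction and statement of the results}

For an irrational $\alpha$, let $k(\alpha)=\limsup_{q\to\infty}(q\dist(q\alpha,\Z))^{-1}$. The finite values of $k$ form the {\it Lagrange spectrum} $L$. For a sequence $\theta=(a_n)_{n\in\Z}$ of positive integers, put
$$\lambda_n(\theta)=[a_n;a_{n+1},\dots]+[0;a_{n-1},a_{n-2},\dots],\qquad m(\theta)=\sup_n\lambda_n(\theta).$$
The finite values of $m$ form the {\it Markov spectrum} $M$. Every element of $M$ equals $m(\theta)=\lambda_0(\theta)$ for some $\theta$, and $L\subset M$ is the closure of the set of Markov values of periodic sequences. Both spectra are discrete below $3$ and contain a half-line; see [CF].

Write $L_t=L\cap(-\infty,t)$, $M_t=M\cap(-\infty,t)$ and
$$\Sigma_t=\{\theta\mid m(\theta)\le t\},\qquad K_t=\{[0;a_1,a_2,\dots]\mid\theta\in\Sigma_t\}.$$
Moreira [Mo, Theorem 1] showed that $K_t$ has equal Hausdorff and box dimension $D(t)$, that $D$ is continuous and is positive exactly for $t>3$, and that $L_t$ and $M_t$ have Hausdorff and box dimension $d(t)=\min\{1,2D(t)\}$. If $A^\ve$ denotes the $\ve$-neighbourhood of $A$ and $|\cdot|$ denotes length, the statement on box dimension says that $|L_t^\ve|$ and $|M_t^\ve|$ are $\ve^{1-d(t)+o(1)}$.

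Much has since been learned about the exponent. The first point where $d=1$ is $t_1=3.334384\ldots$ [MMPV]. The behaviour of $d$ near $3$ is described in [EGMR], and local versions of the dimension formula appear in [MV] and [EJM]. When $D(t)>1/2$, the recent theorem of Algom, Rodriguez Hertz and Wang [ARW], applied to the sums of Cantor sets built in [Mo], gives $|L_t|>0$. We treat the remaining range, where to our knowledge nothing sharper than $\ve^{1-d(t)+o(1)}$ was known.

\begin{theorem}
Let $X$ be $L$ or $M$, and let $t>3$ satisfy $D(t)\le1/2$. Then the limit
$$c_X(t)=\lim_{\ve\to0}\ \frac{\log(1/\ve)}{\ve^{1-d(t)}}\,|X_t^\ve|$$
exists, is finite, and depends on $t$ only through $D(t)$. Moreover:

i) $c_X(t)>0$ for every $t\in(3,t_1)$, that is, whenever $0<d(t)<1$;

ii) $c_X(t_1)=0$.
\end{theorem}

A {\it gap} of $X_t$ is a bounded component of the complement of its closure.

\begin{corollary}
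Let $3<t<t_1$ and $d=d(t)$. The number of gaps of $X_t$ longer than $\ve$ is asymptotic to
$$(1-d)\,2^{d-1}c_X(t)\,\frac{\ve^{-d}}{\log(1/\ve)}.$$
Hence the $n$-th largest gap is asymptotic to a positive constant times $(n\log n)^{-1/d}$.
\end{corollary}

\begin{proof}
We argue as in [LP]. Since $X_t$ is null, $|X_t^\ve|=2\ve+\sum\min(\gamma_n,2\ve)$, where the $\gamma_n$ are the lengths of the gaps. The right derivative $2+2\#\{n\mid\gamma_n>2\ve\}$ is monotone, so by the monotone density theorem it is asymptotic to $(1-d)|X_t^\ve|/\ve$.
\end{proof}

The logarithm has a simple origin. About $\ve^{-d(t)}$ admissible words determine $\lambda_0$ up to $\ve$. They have about $\log(1/\ve)$ letters, and they give a point of the spectrum when the largest $\lambda_n$ sits at the centre. Two things are needed to make this a proof. First, the finite complete shifts of [Mo] lose a little dimension, so we replace them by a countable one which loses nothing (Section 2). Second, different words must rarely give the same value (Sections 3 and 4). The counting is done in Sections 5 and 6.

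Several ideas are borrowed. Connections between subhorseshoes were used in [MV] and [EJM]. Regeneration of Gibbs measures, and the use of renewal theory for covering numbers, are due to Lalley [La1], [La2]. Lemma 6 combines a transversality estimate, as in [PSS], with exponentially fast equidistribution of scales, as in [ARW]. The choice of a scale by entropy in Lemma 11 is in the spirit of [Ho]. The two deep results that we quote are Li's renewal theorem [Li] and the Benoist--Quint theorem [BQ] in the form given in [BS].

Two questions remain open here.

{\bf 1)} We do not compute $c_X(t)$. For which $t$ is $c_L(t)<c_M(t)$?

{\bf 2)} What is the exact order of $|X_{t_1}^\ve|$? We only show that it is $o(1/\log(1/\ve))$.

\section{A complete shift of full dimension}

Since $\Sigma_{\sqrt{12}}=\{1,2\}^\Z$ and $D(\sqrt{12})>1/2$, we fix $t\in(3,\sqrt{12})$, write $D=D(t)$, and use only the letters $1$ and $2$. The positive constants $c$ and $C$, and those implied by $\ll$ and $\asymp$, may depend on $t$.

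A word $w=a_1\cdots a_n$ has length $|w|=n$ and reversal $\bar w$, and defines the map
\begin{equation}\label{phi}
\phi_w(x)=[0;a_1,\dots,a_n+x]=\frac{p_n}{q_n}+\frac{(-1)^nq_n^{-2}\,x}{1+\beta x},\qquad\beta=\frac{q_{n-1}}{q_n}=[0;\bar w].
\end{equation}
Its {\it size} is $s(w)=q_n^{-2}=s(\bar w)$ and its {\it level} is $\ell(w)=-\log_2s(w)$. We have
$$\tfrac14s(u)s(v)\le s(uv)\le s(u)s(v),\qquad\tfrac14s(w)\le|\phi_w'|\le s(w),\qquad|w|-1\le\ell(w)\le3.2|w|,$$
and two letters have level at least $2$. A point of $K_t\cap\phi_w([0,1])$ lies at distance $\gg s(w)$ from the ends of that interval. We identify one-sided sequences with numbers in $[0,1]$.

Let $\LL$ be the set of words occurring in $\Sigma_t$. A set of words is {\it thin} if $\sum s(w)^\sigma<\infty$ for some $\sigma<D$. Finite unions and finite products of thin sets are thin. As $K_t$ has box dimension $D$, the set $\LL$ is not thin, and $\sum_\LL s(w)^\sigma<\infty$ for $\sigma>D$.

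For a finite set $B$ of words, let $K(B)$ be the set of their one-sided infinite concatenations. The following lemma is proved in Section 7.

\begin{lemma}
There is $\sigma_0<D$ with the following property. Let $B$ be a finite set of words of equal length, with $HD(K(B))>\sigma_0$, whose bi-infinite concatenations have Markov value less than $t$. Then some $\theta$ with $m(\theta)<t$ agrees with such a concatenation far to the left and consists of ones far to the right.
\end{lemma}

For a position $i$ and $r\ge0$, let $J_i(r)$ be the smallest interval around $i$ in which the words on both sides of $i$ have level at least $r$. Its letters determine $\lambda_i$ up to $2^{1-r}$. Call it {\it safe} if every sequence with these letters has $\lambda_i<t$. The {\it window} of $i$ is $J_i(R)$, for the least integer $R\ge0$ which makes it safe. In a finite word we stop earlier, if necessary, at the last $R$ for which $J_i(R)$ fits. Such a truncated window contains one of the first two or last two letters.

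A safe window is determined by the letters in it. It is $\{i\}$ if $a_i=1$, and it has length $O(\log(1/\delta))$ if $\lambda_i\le t-\delta$ with $\delta$ small. A word is {\it tight} if it fills a window with $R\ge1$ in some word of $\LL$.

\begin{lemma}
If $N$ is large, then for every $C$ the following set is thin: the words of $\LL$ which, apart from at most $C$ letters, are covered by tight subwords of length greater than $N$.
\end{lemma}

\begin{proof}
In a tight word $J_i(R-1)$ is not safe, so $|\lambda_i-t|\ll2^{-R}$ for all extensions. Thus the left half determines the right half up to $O(1)$ choices, and
$$\sum_{v\text{ tight}}s(v)^{3D/4}\ll\sum_{u\in\LL}s(u)^{3D/2}<\infty.$$
A minimal cover by intervals splits into two disjoint families. So a word as in the statement can be written $w=u_0v_1u_1\cdots v_ku_k$, with $v_j$ tight, $|v_j|>N$ and $\sum|v_j|\ge(|w|-C)/2$. Then $\sum\ell(v_j)\ge\ell(w)/13-C$. With $\eta=D/100$ this gives
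$$s(w)^{D-\eta}\ll\prod s(u_j)^{D+\eta}\prod s(v_j)^{3D/4}.$$
Choose $N$ so that $\sum_\LL s(u)^{D+\eta}\cdot\sum_{v\text{ tight},\,|v|>N}s(v)^{3D/4}<1$, and sum over $k$.
\end{proof}

Fix such an $N$. The place $k$, between the letters $k$ and $k+1$, is a {\it cut} if the windows of all $i\le k$ lie in $(-\infty,k+N]$ and those of all $i>k$ lie in $(k-N,\infty)$. In a finite word we also require $N+2$ letters on each side, so that the windows between two cuts are safe. The {\it type} of a cut is the word formed by the $2N$ letters around it. A {\it node} is a cut of type $\omega=1^{2N}$.

We form a graph whose vertices are the words of length $2N$. An edge is a word $a_{1-N}\cdots a_{n+N}\in\LL$, $n\ge1$, which contains safe windows for the positions $1,\dots,n$, and in which each place $0<k<n$ is prevented from being a cut by one of these windows. It leads from its first $2N$ letters to its last $2N$ letters, and its label is $a_1\cdots a_n$. Consecutive cuts of a word of $\LL$, or of a sequence with $m<t$, delimit an edge. Conversely, a bi-infinite path spells a sequence with all $\lambda_i<t$, whose cuts are exactly the junctions of the edges. A path is determined by its label and its end vertices.

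Let $W$ be the set of labels of the first return loops at $\omega$, and $W^*$ the set of their finite concatenations. Then $1\in W=\overline W$. Every bi-infinite concatenation of words of $W$ has all $\lambda_i<t$, and its nodes are exactly the junctions. In particular factorizations are unique, and $W^\N$ is a subset of $K_t$.

\begin{proposition}
The set $W$ is thin. So is the set $\mathcal B$ consisting of the words of $\LL$ without nodes, and of the parts of words of $\LL$ before their first node or after their last one. There is a probability $\mu$ on $W^\N$ such that $\mu(\phi_g(A))=\int_A|\phi_g'|^Dd\mu$ for $g\in W^*$ and $A\subset W^\N$.
\end{proposition}

\begin{proof}
A window which prevents $k$ from being a cut contains $k$, is tight, and has length greater than $N$. By Lemma 2 the following sets are thin: the labels of edges, the words without cuts, and the parts before a first cut or after a last one. It remains to show that the paths avoiding $\omega$ have a thin set of labels. It is enough to do so within each strongly connected component.

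Let $\mathcal G$ be a component whose paths are not thin. The loops at one of its vertices $v$ are not thin either. So for $\sigma_0<\sigma<D$ there is a finite set $B$ of labels of such loops, of equal length, with $\sum_B(s(w)/4)^\sigma>1$. Then $K(B)$ and $K(\bar B)$ have dimension at least $\sigma$. The sequence given by Lemma 1 has bounded windows, so it has cuts of type $v$ far to the left and nodes far to the right. Thus a path leads from $v$ to $\omega$. Using $\bar B$ and reversing, we get a path from $\omega$ to $v$. Hence $\omega\in\mathcal G$.

Let $Z_n(\sigma)$ be the sum of $s^\sigma$ over the paths of $\mathcal G$ with $n$ edges. It is submultiplicative and finite near $D$, so $P(\sigma)=\lim\frac1n\log Z_n(\sigma)$ is convex and continuous there. We have $P\le0$ to the right of $D$ and $P\ge0$ to the left, so $P(D)=0$. A summable H\"older potential on a finitely irreducible shift has a conformal measure and an ergodic invariant Gibbs measure [MU, Chapter 2]. Here the latter gives a cylinder with label $w$ a mass $\asymp s(w)^D$. Almost every path visits $\omega$, so for some $n$ the paths avoiding $\omega$ contribute less than $1$ to $Z_n(D)$. This persists for some $\sigma<D$, so these paths are thin.

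Finally $\LL\subset\mathcal B\cup\mathcal BW^*\mathcal B$, so $W^*$ is not thin. The same argument shows that the full shift on $W$ has pressure zero at $D$, and $\mu$ is its conformal measure.
\end{proof}

The measure $\mu$ is also the law of a concatenation of independent words, as in [La1].

\begin{lemma}
Let $\varrho\,d\mu$ be a probability with $|(\log\varrho)'|\le8$ on $[0,1]$. It is the law of $g_0g_1g_2\cdots$, where the $g_i\in W^*$ are independent and their lengths have uniformly exponential tails. The words $g_1,g_2,\dots$ have a common law, independent of $\varrho$, which charges $11$ and $111$, and $g_1g_2\cdots$ has law $\mu$.
\end{lemma}

\begin{proof}
Split off the constant part $\frac12\min\varrho\ge\frac12e^{-8}$ of the density. With this probability we stop, and the unread sequence has law $\mu$. Otherwise the density has logarithmic derivative at most $16$, and we read two or three words of $W$, according to a coin toss. A given word $g$ is read with probability $\ll s(g)^D$. Since $|\phi_g'|\le1/4$, the new density has logarithmic derivative at most $2+16/4\le8$, and we can repeat. Let $g_0$ be all that is read before stopping. It has an exponential tail because $W$ is thin. The later words are obtained in the same way from $\varrho=1$, starting with a reading step.
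\end{proof}

A {\it piece} is a triple $\Theta=(u,a,v)$, where $a$ is a letter and $\bar uav\in W^*$. Its transpose is $\bar\Theta=(v,a,u)$. Let $[\Theta]$ be the set of sequences $\bar\zeta\bar uav\xi$, with $a$ at position $0$ and $\xi,\zeta\in W^\N$. On this set $\lambda_0$ equals
$$F_\Theta(\xi,\zeta)=a+\phi_v(\xi)+\phi_u(\zeta).$$
Define a probability $\PP$ on the bi-infinite concatenations of words of $W$ by
\begin{equation}\label{P}
d\PP=\text{const}\cdot|\phi_v'(\xi)\phi_u'(\zeta)|^D\,F_\Theta(\xi,\zeta)^{-2D}\,d\mu(\xi)\,d\mu(\zeta)\quad\text{on }[\Theta].
\end{equation}
This is consistent by Proposition 1. The quantity $|\phi_v'\phi_u'|/F_\Theta^2$ is unchanged when the marked letter moves, so $\PP$ is invariant under the shift, as well as under reversal. Given a node at some place, the past $\zeta$ and the future $\xi$ have density proportional to $(1+\xi\zeta)^{-2D}$ with respect to $\mu^2=\mu\times\mu$.

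For $k>0$, let $\Theta_k(\theta)$ be the smallest piece with $\theta\in[\Theta]$ and $\ell(u),\ell(v)\ge k$. We call $\ell(u)-k$ and $\ell(v)-k$ its {\it overshoots}. Since $W$ is thin they have uniformly exponential tails, also conditionally on a piece of levels at most $k$.

\begin{lemma}
a) $\sum_{w\in\LL,|w|=n}s(w)^D\ll1$ and $\#\{w\in\LL\mid\ell(w)\le r\}\ll2^{Dr}$.

b) A word $w$ occurs at a given position with probability $\ll s(w)^D$, and $\mu(I)\ll|I|^D$ for intervals $I$.

c) $\PP(|\lambda_0-\tau|\le\delta)\ll\delta^D$ for all $\tau$, and $\PP(|\lambda_0-\lambda_j|\le\delta)\ll\delta^D$ for all $j\ne0$.

d) If $A$ depends on the letters up to $0$ and $B$ on those from $n$ on, then
$$c\,\PP(A)\PP(B)-O(2^{-cn})\le\PP(A\cap B)\le C\,\PP(A)\PP(B)+O(2^{-cn}),$$
and $\PP(A\cap B)-\PP(A)\PP(B)\to0$ as $n\to\infty$, uniformly in $A$ and $B$.

e) The essential supremum of $\lambda_0$ is $t_*=\min\{s\mid D(s)=D\}$.
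\end{lemma}

\begin{proof}
a) The sets $\phi_g(W^\N)$, $g\in W^*$, have measure $\asymp s(g)^D$. They are disjoint when $|g|$ is fixed, and they have bounded overlap when $\ell(g)$ lies in a unit interval. This proves both bounds for $W^*$, and we sum over the two factors from $\mathcal B$.

b) Almost surely the nodes have lower density at least $c$ in both directions. By a), the probability of seeing $w$ together with nodes at given places to its left and right is $\ll s(w)^D$. Average over these places and use Fatou's lemma. The bound for $\mu$ follows by conditioning on a node.

c) Given $a_0$ and the word on its left down to size $\delta$, the condition $|\lambda_0-\tau|\le\delta$ leaves $O(1)$ choices for the word of size $\asymp\delta$ on its right. Now use b) and a). For $j>0$ argue in the same way with $a_0\cdots a_j$ in place of $a_0$. Indeed, the derivative of $\lambda_j-\lambda_0$ in $x=[0;a_{j+1},\dots]\ge1/3$ is $1-\phi'_{a_1\cdots a_j}(x)\ge7/16$.

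d) There is a node in $[0,n/2]$ except with probability $O(2^{-cn})$. Conditioning on the first one gives the inequalities. Beyond that node Lemma 3 applies, and the classical aperiodic renewal theorem shows that the law of the letters from $n$ on forgets the past in total variation.

e) By b) the essential supremum is at least $t_*$. If it were larger, some word of $W^*$ would not occur in $\Sigma_{t_*}$. As in Proposition 1, the words of $W^*$ avoiding it are thin. The words of $\Sigma_{t_*}$ would then be thin, although $D(t_*)=D$.
\end{proof}

\section{Arithmetic sums at small scales}

A {\it frame} is a function of $z=(\xi,\zeta)\in[0,1]^2$ of the form
$$F(z)=b_0+f_1(\xi)+f_2(\zeta),\qquad f_i(x)=\frac{b_ix}{1+\beta_ix},\quad b_1b_2\ne0,\quad\beta_i\in[0,1].$$
By \eqref{phi}, each $F_\Theta$ is a frame. The distance between two frames is the distance between their five parameters. These are smooth functions of the derivatives of order at most two at the origin. So if two sequences of frames at distance $\rho_n>0$ have a common limit, their difference divided by $\rho_n$ converges uniformly, along a subsequence, to a nonzero rational function $P(\xi)+Q(\zeta)$. Such a function is nonzero $\mu^2$-almost everywhere.

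Let $f(x)=bx/(1+\beta x)$, and let $\xi=w_1w_2\cdots\in W^\N$ have law proportional to $|f'|^D\mu$. Up to an additive constant, $f\circ\phi_g$ has the same form as $f$. To {\it magnify $f$ at level $j$} is to take the first $g=w_1\cdots w_n$ for which $f\circ\phi_g$ has $|b|\le2^{-j}$, and to pass to $2^jf\circ\phi_g$ minus its constant term. Given $g$, the rest of $\xi$ has law $\asymp\mu$.

\begin{lemma}
There is a probability $\Lambda$ on the pairs $(b,\beta)$ such that the law of the magnified function is at Prokhorov distance $\ll(2^j|b|)^{-c}$ from $\Lambda$. Moreover $\Lambda(|b|<y)\ll y^c$, and $\Lambda\le\frac{db}{|b|}\otimes\nu$ for a finite measure $\nu$.
\end{lemma}

\begin{proof}
Write $\xi=g_0g_1\cdots$ as in Lemma 3. Merging consecutive words, we may assume that $f\circ\phi_{g_0}$ is increasing and that $g_1,g_2,\dots$ have even length. The tails remain exponential. Put $x=-\log_2|b|$. Composing with $\phi_g$ multiplies the row vector $2^{x/2}(\beta,1)$ by the matrix of $\phi_g$. We obtain a walk $(x_n,\beta_n)$ driven by independent, identically distributed elements of $SL_2(\Z)$ with an exponential moment. They generate a Zariski dense group. Indeed, $\mu$ has no atoms, so two of them have different attracting fixed points, and their repelling fixed points are the Galois conjugates of these, which are negative.

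For such a walk, Li's renewal theorem ([Li, Theorem 1.1 and Section 4]; see also [LS, Section 5]) gives a finite measure $\nu_0$ with
$$\sum_n\mathbb E\,\Phi(x_n-x_0-y,\beta_n)=\iint\Phi\,dx\,d\nu_0+O(2^{-cy}\|\Phi\|_{C^3}),$$
uniformly in the starting point, for $\Phi$ supported in $|x|\le1$. By mollification this holds, with a smaller $c$, for a Lipschitz function restricted to the region between two Lipschitz graphs $x=x(\beta)$.

Let $\Psi$ be a Lipschitz function of the magnified $(b,\beta)$. Split its expectation according to $n$, to the value $g$ of $g_{n+1}$, and to the prefix $h\in W^*$ of $g$ at which level $j$ is first reached. For fixed $g$ and $h$, the sum over $n$ is a renewal sum for a function of the kind just described, supported in $|x-j|\ll|g|$, with uniform Lipschitz constants. Values of $|g|$ or $|g_0|$ above $c\log(2^j|b|)$ contribute $O((2^j|b|)^{-c})$. This proves the convergence and the tail bound. Each $h$ maps $dx\otimes\nu_0$ to a measure $dx\otimes\nu_h$ with $\nu_h$ of the same mass as $\nu_0$. Since $\mathbb E|g_1|<\infty$, the last claim follows.
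\end{proof}

{\it Until the end of Section 4 we assume $D<1/2$.} Let $\|z-\tilde z\|_F$ be the larger of $|f_1(\xi)-f_1(\tilde\xi)|$ and $|f_2(\zeta)-f_2(\tilde\zeta)|$.

\begin{lemma}
Let $F$ be a frame with $2^{-A}\le|b_1|,|b_2|\le1$, and let $\ve>0$ and $R\ge1$. The set of $z$ for which some $\tilde z\in K_t^2$ satisfies
$$|F(z)-F(\tilde z)|\le\ve\quad\text{and}\quad2^R\ve\le\|z-\tilde z\|_F\le2^{-R-A}$$
has $\mu^2$-measure $\ll2^{-cR}$, uniformly in $F$, $A$ and $\ve$.
\end{lemma}

\begin{proof}
Multiply $F$ and $\ve$ by $2^A$, so that $|b_i|\ge1$. We claim that, for $0\le l\le cj$, the set of $z$ admitting $\tilde z\in K_t^2$ with
$$2^{-j-1}\le\|z-\tilde z\|_F\le2^{-j},\qquad|F(z)-F(\tilde z)|\le2^{-j-l}$$
has measure $\ll2^{-cl}$. The lemma follows by summing over $j$, with $l=\min(cj,\log_2(1/\ve)-j)$.

Put $e=(1-2D)l/5$ and magnify both coordinates at level $j-2e$. Except with probability $O(2^{-ce})$, the new frame has $|b_i|\ge2^{-e}$. For large $l$, the point $\tilde z$ then begins with the same two words as $z$. The remainders $z_0,\tilde z_0\in K_t^2$ are at distance at least $2^{-2e-1}$, and the values of the new frame at them differ by at most $2^{-l}$.

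By Lemma 5 we may give the new frame and $z_0$ the law $\Lambda^2\times\mu^2$, at the cost of constant factors and an error $O(2^{-l})$. Fix $z_0$, $\beta_1$ and $\beta_2$, and cover $K_t^2$ by $O(2^{2Dl})$ squares of side $2^{-l}$. Each choice of a square for $\tilde z_0$ confines $(b_1,b_2)$ to a strip of width $O(2^{2e-l})$, and $1/|b_1b_2|\ll2^{2e}$. So the probability is $\ll2^{4e-(1-2D)l}=2^{-e}$.
\end{proof}

Outside the exceptional set of Lemma 6, the preimage of an interval of length $\ve$ is covered by $2^{O(R+A)}$ squares of side $\ve$, so it has measure at most $2^{O(R+A)}\ve^{2D}$. We record two consequences.

\medskip\noindent
{\bf (S1)} If $\mu^2(Z)\ge\eta$, then it takes $\gg_{\eta,A}\ve^{-2D}$ intervals of length $\ve$ to cover $F(Z)$.

\smallskip\noindent
{\bf (S2)} If $z$ has law $\asymp\mu^2$, the entropy of $\lfloor2^nF(z)\rfloor$, in bits, is at least $2Dn-O(1+A)$.

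\medskip\noindent
For (S2), adjoin the least integer $R$ for which $z$ is not exceptional; it has bounded mean and bounded entropy.

The next lemma says that a sum is almost disjoint from its small translates.

\begin{lemma}
Let $F_n$ lie in a compact set of frames, let $\rho_n,\delta_n\to0^+$, and let $\psi(z)$ be measurable. Consider the points $z$ with $\psi(z)\neq0$ for which some $\tilde z\in K_t^2$ satisfies
$$|\tilde z-z|\le\delta_n,\qquad|F_n(\tilde z)-F_n(z)-\rho_n\psi(z)|\le\delta_n\rho_n.$$
Their $\mu^2$-measure tends to zero.
\end{lemma}

\begin{proof}
Discarding sets of small measure, we may assume that $1/R_0\le|\psi|\le R_0$ and, by Lemma 6, that $|\tilde z-z|\le R_1\rho_n$. Magnify at the level $j$ given by $2^{-j}=R_2\rho_n$. If $R_2$ is large, then outside another small set $\tilde z$ begins with the same words as $z$.

Let $\delta>0$. Outside a set of measure $\delta$, the function $\psi$ is within $\delta$ of a function of a fixed number of initial words from $W$. Conditionally on these words, the magnified frame converges in law to $\Lambda^2$. So the upper limit of the remaining measure is
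$$\ll\delta+\sup_y\,(\Lambda^2\times\mu^2)\{(F,z)\mid\dist(y,F(K_t^2)-F(z))\le2\delta\},$$
where $1/R_0\le R_2|y|\le R_0$. The compact set $F(K_t^2)-F(z)$ has length zero, and multiplying $b_1$ and $b_2$ by a common factor dilates it. By Lemma 5 it contains a given $y\neq0$ with probability zero. By compactness the supremum tends to zero with $\delta$.
\end{proof}

\section{Overlaps between different sums}

We first show that $K_t$ has no hidden symmetries.

\begin{lemma}
If $\gamma\in PGL_2(\mathbb R)$ and $A=\{\xi\in[0,1]\mid\gamma\xi\in K_t\}$ has $\mu(A)>0$, then $\gamma$ belongs to $\Gamma=PGL_2(\Z)$.
\end{lemma}

\begin{proof}
Write $\xi=g_1g_2\cdots$ with the independent even words of Lemma 5, put $g=g_1\cdots g_n$, and consider the random walk $\Gamma\gamma\phi_g$ on $\Gamma\backslash PGL_2(\mathbb R)$. Its steps are Zariski dense and have a finite first moment. By [BS], either the orbit of the starting point is finite, or the Ces\`aro averages of the laws of the walk converge to Haar measure.

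For $\xi\in A$ and large $n$, let $u$ be the longest word with $\gamma\phi_g([0,1])\subset\phi_u([0,1])$. Then $h=\phi_u^{-1}\gamma\phi_g$ maps $[0,1]$ into itself, $|h'|\asymp1$ there, and $h(K_t)$ meets $K_t$. Such maps form a compact set. It has Haar measure zero, since $2D<1$ implies that almost every translate of $h(K_t)$ misses $K_t$. The walk lies in the image of this set with probability at least $\mu(A)$, so the orbit is finite.

Hence $\gamma$ conjugates a Zariski dense subgroup of $PSL_2(\Z)$ into $\Gamma$. The matrices of such a subgroup span $M_2(\mathbb Q)$, so $\gamma$ is given by a primitive integer matrix, of determinant $\pm q$ say. Also, the maps $h$ take finitely many values. Each sends $[0,1]\cap\phi_g^{-1}(A)$ into $K_t$, and $\mu(\phi_g^{-1}(A))\to1$ for almost every $\xi\in A$ by martingale convergence. So some $h\in\Gamma\gamma\Gamma$ maps the whole support of $\mu$ into $K_t$. With $\varphi=[0;1,1,\dots]$ we get
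$$k(h\phi_w(\varphi))\le t\quad\text{for all }w\in W^*.$$

The sequence $1^\infty22\,1^\infty$ has Markov value $3$, so $1^n22\,1^n\in W^*$ for large $n$. The group generated by the $\phi_w$ therefore contains $\phi_{11}$ and $\phi_{22}$. These generate the commutator subgroup of $PSL_2(\Z)$ (see [R]), which is transitive on $\mathbb Q\cup\{\infty\}$. It is thus transitive on the finite set $\Gamma\backslash\Gamma\gamma\Gamma$, which is the projective line over $\Z/q\Z$. So is the semigroup of the $\phi_w$. Hence $h\phi_w(\varphi)$ is equivalent to $q\varphi$ for some $w$. But $q\varphi$ is a root of $x^2+qx-q^2$, so $k(q\varphi)=q\sqrt5$. As $t<2\sqrt5$, we have $q=1$.
\end{proof}

An {\it $\ve$-matching} of two frames $F,\tilde F$ is a measure on pairs $(z,\tilde z)$, carried by $|F(z)-\tilde F(\tilde z)|\le\ve$, both of whose marginals are at most $\mu^2$.

\begin{proposition}
Fix $A,\eta>0$ and let $k$ be large. Let $\Theta$ and $\tilde\Theta\notin\{\Theta,\bar\Theta\}$ be values of $\Theta_k$ with overshoots at most $A$. Then every $2^{1-5k}$-matching of $F_\Theta$ and $F_{\tilde\Theta}$ has mass less than $\eta$.
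\end{proposition}

\begin{proof}
Suppose that this fails along a sequence $k\to\infty$.

{\it Step 1: many limit frames have exact matchings.} Subdivide both pieces into values of $\Theta_{2k}$. After removing a small part of the matching, we may assume that the new overshoots are bounded, and that $\tilde z$ avoids the exceptional set of Lemma 6 for $2^kF_{\tilde\Theta}$, $\ve=2^{-k}$ and a fixed $R$. All subpieces now have comparable measure, and each subpiece $\Xi$ of $\Theta$ is matched with boundedly many subpieces of $\tilde\Theta$. So for a fixed proportion of the $\Xi$ there is $\tilde\Xi$ such that
$$F_k=2^{2k}(F_\Xi-F_\Xi(0))\quad\text{and}\quad\tilde F_k=2^{2k}(F_{\tilde\Xi}-F_\Xi(0))$$
have a $2^{1-3k}$-matching $\kappa_k$ of mass $\gg1$. These frames stay in a compact set.

Let $\mathcal Z$ be the compact set of all limit points of such $F_k$ as $k\to\infty$. By Lemma 5, $\Lambda^2(\mathcal Z)>0$. For each $F\in\mathcal Z$ choose a subsequence along which $F_k\to F$, $\tilde F_k\to\tilde F$ and $\kappa_k\to\kappa$. Then $\kappa$ is a nonzero $0$-matching of $F$ and $\tilde F$.

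{\it Step 2: these matchings are not trivial.} For $\mathbf g\in W^*\times W^*$ let $\phi_{\mathbf g}$ be the product map. Call $(z,\tilde z)$ {\it trivial} if
$$z=\phi_{\mathbf g}(z_0),\qquad\tilde z=\phi_{\tilde{\mathbf g}}(\iota z_0),\qquad F\circ\phi_{\mathbf g}=\tilde F\circ\phi_{\tilde{\mathbf g}}\circ\iota$$
for some $\mathbf g,\tilde{\mathbf g}$ and $z_0\in(W^\N)^2$, where $\iota$ is the identity or the exchange of coordinates. We claim that $\kappa$ gives no mass to trivial pairs.

Otherwise fix $\mathbf g,\tilde{\mathbf g},\iota$ which carry positive mass. The frames $G_k=F_k\circ\phi_{\mathbf g}$ and $\tilde G_k=\tilde F_k\circ\phi_{\tilde{\mathbf g}}\circ\iota$ have a common limit. They come from pieces of levels $2k+O(1)$, and these pieces differ because $\tilde\Theta\notin\{\Theta,\bar\Theta\}$. By \eqref{phi}, a word is determined by $\beta$ and the sign of $b$, and here $\beta$ has denominator $O(2^k)$. So the distance $\rho_k$ between the two frames satisfies $2^{-2k}\ll\rho_k\to0$. We may assume that $(G_k-\tilde G_k)/\rho_k\to\psi$, with $\psi\ne0$ almost everywhere.

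The marginals of $\kappa_k$ are at most $\mu^2$, so weak convergence survives restriction to a product of measurable sets. Hence, for some $\delta_k\to0$, all $z$ in a set of measure $\gg1$ have a point $\tilde z\in K_t^2$ with $|\tilde z-z|\le\delta_k$ and
$$\tilde G_k(\tilde z)-\tilde G_k(z)=G_k(z)-\tilde G_k(z)+O(2^{-3k})=\rho_k(\psi(z)+o(1)).$$
This contradicts Lemma 7.

{\it Step 3: differentiating the matchings.} Letting $\ve\to0$ in Lemma 6, we see that almost every point is isolated in its level set in $K_t^2$. So we can restrict $\kappa$ to a product of sets on which $F$ and $\tilde F$ are injective. This gives a bijection $\Phi\colon Z\to\tilde Z$ between sets of positive measure, preserving null sets in both directions, with $\tilde F\circ\Phi=F$. Almost no pair $(z,\Phi z)$ is trivial.

By Fubini's theorem, $\mathcal Z$ contains uncountably many frames which differ only in $b_1$. Partially defined measurable maps form a separable space for convergence in measure. So among these frames there are $F$ and $F^i\ne F$ with $F^i\to F$, $\tilde F^i\to\tilde F$ and $\Phi^i\to\Phi$ in measure. Let $\rho_i$ be the distance from $(F^i,\tilde F^i)$ to $(F,\tilde F)$. Along a subsequence,
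$$(F^i-F)/\rho_i\to\sigma f_1(\xi),\qquad(\tilde F^i-\tilde F)/\rho_i\to P(\tilde\xi)+Q(\tilde\zeta),$$
where $\sigma\in\mathbb R$ and the limits are not both zero. For $(\tilde\xi,\tilde\zeta)=\Phi z$ we have
$$\tilde F^i(\Phi^iz)-\tilde F^i(\Phi z)=\rho_i\big(\sigma f_1(\xi)-P(\tilde\xi)-Q(\tilde\zeta)+o(1)\big).$$
Lemma 7, applied at the point $\Phi z$, gives $\sigma f_1(\xi)=P(\tilde\xi)+Q(\tilde\zeta)$ almost everywhere on $\tilde Z$. In particular $\sigma\ne0$.

Now a sum $P(\tilde\xi)+Q(\tilde\zeta)$ of two nonconstant rational functions cannot map a set of positive measure into a M\"obius image of $K_t$. Indeed, for small $\delta$ the set has relative measure $\gg1$ in the image of some $\phi_{\mathbf g}$ with both sizes $\asymp\delta$, on which $|P'|,|Q'|\asymp1$. There the sum is within $O(\delta^2)$ of $\delta$ times a frame. By (S1) its image, of diameter $O(\delta)$, needs $\gg\delta^{-2D}$ intervals of length $\delta^2$. By Lemma 4a), a part of $K_t$ of that diameter needs only $O(\delta^{-D})$.

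So $P$ or $Q$ is constant. Exchanging $\tilde\xi$ and $\tilde\zeta$ if necessary, assume that $Q$ is. Apply the same remark to
$$f_2(\zeta)=\text{const}+(\tilde f_1-P/\sigma)(\tilde\xi)+\tilde f_2(\tilde\zeta).$$
It shows that $\tilde f_1-P/\sigma$ is constant. Thus $f_1(\xi)-\tilde f_1(\tilde\xi)$ and $f_2(\zeta)-\tilde f_2(\tilde\zeta)$ are constant, so $\Phi=\gamma_1\times\gamma_2$ for M\"obius maps with $\tilde F\circ(\gamma_1\times\gamma_2)=F$.

By Lemma 8, $\gamma_1\in PGL_2(\Z)$, so $\xi$ and $\tilde\xi$ have a common tail. Far out in this tail their windows coincide, and hence so do their nodes. Thus $\xi=\phi_g(\xi_0)$ and $\tilde\xi=\phi_{\tilde g}(\xi_0)$ with $g,\tilde g\in W^*$ and $\xi_0\in W^\N$, and $\gamma_1\phi_g=\phi_{\tilde g}$ unless $\xi$ is quadratic. The same holds for $\gamma_2$. So almost every pair $(z,\Phi z)$ is trivial, a contradiction.
\end{proof}

\section{Words with a central maximum}

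Lemmas 9 and 10 do not require $D<1/2$. Let $E_r$ be the event that $\lambda_0\ge\lambda_j$ for all $j\in J_0(r)$.

\begin{lemma}
a) Let $\eta>0$. For large $r$ there are a number $\tau$, tending to $t_*$, and an event $E$ with
$$\PP(E)\ll_\eta\frac1r,\qquad\PP(\lambda_0>\tau)\ll_\eta\frac{\log r}r,\qquad\PP\big(E_r\setminus(E\cap\{\lambda_0>\tau\})\big)\le\frac\eta r.$$
The event $E$ is determined by $\Theta_{k_1}$, for some integer $k_1\asymp\log r$, and on $E$ the overshoots of $\Theta_{k_1}$ are at most $k_1$.

b) $r\,\PP(E_r)$ tends to a positive limit.
\end{lemma}

\begin{proof}
Let $n_0=\lceil C\log n\rceil$, and compute $\lambda'_j$ as $\lambda_j$ but with ones in place of the letters at distance more than $n_0$ from $j$. By Lemma 4c), outside probability $O(n^{-2})$ this changes no comparison among the $\lambda_j$, $|j|\le n$, and a given number $\tau$. This allows us to apply Lemma 4d) to such comparisons.

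a) Take $n=\lfloor r/4\rfloor$, so that $[-n,n]\subset J_0(r)$. Choose $\tau$ with $\PP(\max_{0\le j\le n}\lambda_j\le\tau)=\eta/5$. By Lemma 4d) and e), $\tau\to t_*$. The event $\lambda_0=\max_{|j|\le n}\lambda_j\le\tau$ has $n+1$ essentially disjoint translates inside the previous one, so its probability is at most $4\eta/5r$.

Let $p$ be the probability that some $\lambda'_j$ exceeds $\tau$ in a block of $n_0$ positions. Using blocks at distance $4n_0$ from each other, Lemma 4d) gives $\eta/5\le(1-cp)^{\lfloor n/5n_0\rfloor}+o(1)$. So $p\ll_\eta n_0/n$. Let $E$ be the event that $\lambda'_0>\tau$ and $\lambda'_0>\lambda'_j$ for $0<|j|\le n_0$. By disjointness of translates, $n_0\PP(E)\le p$. Finally take for $k_1$ a large multiple of $n_0$, and remove from $E$ the event, of probability $O(r^{-2})$, that an overshoot exceeds $k_1$.

b) Let $f(n)=\PP(\lambda_0=\max_{|j|\le n}\lambda_j)$. By Lemma 4d), the maxima over a fixed number of well separated blocks of equal length are asymptotically independent, so each is equally likely to be the largest in the limit. In particular, the maximum over a long interval is unlikely to fall in a given block of logarithmic length. Therefore, among $2K+1$ adjacent blocks of length $n$, the middle one contains the maximum with probability tending to $1/(2K+1)$. This probability lies between $nf((K+1)n)$ and $nf(Kn)$. Letting $K\to\infty$, we get $f(n)\sim1/2n$.

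By ergodicity, $\ell(a_1\cdots a_n)/n$ tends almost surely to some $\chi\in[1,3.2]$. Given $\Theta_{k_1}$, the two tails have law $\asymp\mu^2$. So conditionally on $E$, both halves of $J_0(r)$ have length $(1+o(1))r/\chi$ with probability $1-o(1)$. The proof of a) shows that $E$ contains the event $\lambda_0=\max_{|j|\le r/4}\lambda_j$ up to probability $\eta/r$. As $\eta$ is arbitrary, $\PP(E_r)\sim\chi/2r$.
\end{proof}

From now on $\delta=2^{-r^{1/3}}$. A {\it tie} is the event that two of the $\lambda_j$, $|j|\le r+2$, are within $4\delta$; it has probability $O(r^{-2})$. Let $\mathcal N_r$ be the set of the words $\theta|_{J_0(r)}$, with position $0$ marked, where $\theta\in\Sigma_t$ satisfies $\lambda_j\le\lambda_0+\delta$ for all $j\in J_0(r-\sqrt r)$. Cutting such a word at its first and last nodes, we write it as $bgb'$. If $g$ contains the mark, we regard it as a piece.

The next lemma transfers properties of $\PP$-typical sequences to most of these words.

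\begin{lemma}
For each $\eta>0$ there is $C_0$ such that the following holds for large $r$. If $G$ is an event with $\PP(E_r\setminus G)\le1/(C_0r)$, then all but $\eta2^{2Dr}/r$ words of $\mathcal N_r$ satisfy $|b|,|b'|\le C_0$ and $[g]\cap G\neq\emptyset$.
\end{lemma}

We call these words {\it typical}, and an element of $[g]\cap G$ a {\it companion}.

\begin{proof}
A word determines its mark up to $O(1)$ choices. By Lemma 4a) and the thinness of $\mathcal B$, only $O(2^{(2D-c)r})$ words have no node or have $\max(\ell(b),\ell(b'))>r/2$.

Fix any words $b,b'$ of level at most $r/2$. The sets $[g]$ with $g\in W^*$ and $bgb'\in\mathcal N_r$ have probability $\asymp2^{-2Dr}(s(b)s(b'))^{-D}$. They have bounded overlap, because the levels of the two halves of $g$ are fixed up to $O(1)$. Apart from ties they lie in $E_{r/3}$. By Lemma 9b),
\begin{equation}\label{count}
\#\{g\in W^*\mid bgb'\in\mathcal N_r\}\ll s(b)^Ds(b')^D\,2^{2Dr}/r.
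\end{equation}
So we may restrict $b$ and $b'$ to a finite set. Then, apart from ties, $[g]$ lies in $E_{r-\sqrt r}$, which differs from $E_r$ by $o(1/r)$. The same count now bounds the number of $g$ with $[g]\cap G=\emptyset$.
\end{proof}

\begin{lemma}
Let $D<1/2$. Given $\eta$ and $C_1$, there is $C_2$ such that for large $r$ some $G\subset E_r$ with $\PP(E_r\setminus G)\le\eta/r$ has the following property. If $\theta,\tilde\theta\in G$ and $|\lambda_0(\theta)-\lambda_0(\tilde\theta)|\le C_12^{-r}$, then $\tilde\theta$ or its reversal agrees with $\theta$ on $J_0(r-C_2)$.
\end{lemma}

\begin{proof}
Condition on the event $E$ given by Lemma 9a) for $\eta/2$. It suffices to obtain the property after discarding a set of arbitrarily small conditional probability.

Put $Y_k=\lfloor2^k\lambda_0\rfloor$. By Lemma 4a) its entropy satisfies $0\le H(Y_k)\le2Dk+O(1)$. There are $\gg\log r$ levels $k=4\cdot5^ik_1$ with $5k\le r/2$. Over these levels the sum of $H(Y_{5k})-H(Y_k)-8Dk$ telescopes, and is at most $O(k_1)=O(\log r)$. So for one of them
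$$H(Y_{5k}\mid Y_k)\le8Dk+O(1).$$

Let $\Theta=\Theta_k$ and $I=\lfloor2^kF_\Theta(0)\rfloor$, so that $|I-Y_k|\le3$. By (S2), $H(Y_{5k}\mid\Theta)\ge8Dk-O(1)$. Hence $H(Y_{5k}\mid I)-H(Y_{5k}\mid\Theta)=O(1)$. This difference is the mean of the relative entropy of $\nu_\Theta$ with respect to $\nu_I$, where these are the laws of $Y_{5k}$ given $\Theta$ and given $I$. For a large constant $A$, discard the pieces for which this relative entropy or an overshoot exceeds $A$.

Boundedly many remaining pieces share a value of $I$. Indeed, suppose that $n$ of them do, no two being transposes, where $n$ is fixed and $r$ is large. By Proposition 2 their laws $\nu_\Theta$ are almost mutually singular, so there are disjoint sets $B_\Theta$ with $\nu_\Theta(B_\Theta)\ge1/2$. One of these has $\nu_I(B_\Theta)\le1/n$, and so $A\ge\frac12\log_2n-1$.

Thus each remaining $\Theta$ has boundedly many neighbours $\tilde\Theta\notin\{\Theta,\bar\Theta\}$ with $|I-\tilde I|\le7$. For each such pair and all integers $y,\tilde y$ with $|y-\tilde y|\le1$, discard the less likely of the events $[\Theta]\cap\{Y_{5k}=y\}$ and $[\tilde\Theta]\cap\{Y_{5k}=\tilde y\}$. By Proposition 2 the total loss is $o(1)$.

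Two remaining sequences as in the statement have the same $\Theta_k$, after reversing one of them if necessary. So they have the same $\Theta_{k_1}$, and for its frame $F$ their tails satisfy $\|z-\tilde z\|_F\le2^{-k}\le2^{-4k_1}$. Discard the exceptional set of Lemma 6 for $F$, with $A=2k_1$, $\ve=C_12^{-r}$ and $R$ large. Then $\|z-\tilde z\|_F\le2^RC_12^{-r}$, which proves the lemma.
\end{proof}

\section{Proof of the main result}

\noindent{\bf Reduction to $t=t_*$.} Apply Lemma 10 to $G=\{\lambda_0\le t_*-\delta\}$, whose complement has probability $O(\delta^D)$ by Lemma 4. A typical word gives a value $\lambda_0<t_*$. So $M\cap[t_*,t]$ is covered by $o(2^{2Dr}/r)$ intervals of length $2^{-r}$, and does not affect the limit. We may therefore replace $t$ by $t_*$ in all the constructions. From now on $t=t_*$, so that $\tau\to t$ in Lemma 9.

\medskip\noindent{\bf Choices.} Let $K_M$ be the set of $\xi$ such that $1^\infty\xi$ has Markov value less than $t$ and has a node just before $\xi$. Let $K_L$ consist of those $\xi\in K_M$ which end with ones. Both sets lie in $K_t$, both are mapped into themselves by the $\phi_g$ with $g\in W^*$, and their closures contain the support of $\mu$. Put $S(\Theta)=F_\Theta(K_X\times K_X)$.

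Fix a large $\Omega$, and define $r$ by $\ve=\Omega2^{-r}$. Call a length {\it negligible} if it is $O(\Omega^{-1}\ve^{1-2D}/r)$. Take $C_0\ge\Omega$ from Lemma 10 with $\eta=\Omega^{-2}$. Then the $\ve$-neighbourhood of the values coming from non-typical words has negligible length.

Apply Lemmas 9a) and 11 with $\eta=1/(10C_0)$, and with $C_1$ large in terms of $\Omega$ and $C_0$. Next take $R$ large in terms of all these constants, and a finite $2^{-R-1}$-dense set $K^0\subset K_X$. Finally let $r\to\infty$.

Consider the words $h\in W^*$ with $|h|\ge2\sqrt r$ which become shorter than $2\sqrt r$ when their first factor is removed. Call $h$ {\it bad} if, for some $\xi\in K^0$, the sequence $1^\infty h\xi$ has a value $\lambda_j>\tau$ at one of the last $\sqrt r$ letters of $h$. The sum of $s(h)^D$ over the words which are bad at the $i$-th letter from the end is
$$\ll_R\PP(\lambda_0>\tau-2^{3-i})\ll_R\frac{\log r}r+2^{-iD}.$$
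For fixed $i$ this sum also tends to zero: windows are safe and $\tau\to t$, so the factor from $W$ containing that letter must be long. Hence $\sum_{h\text{ bad}}s(h)^D=o(1)$.

We shrink the set $G$ of Lemma 11 so that it is invariant under reversal, lies in $E\cap\{\lambda_0>\tau\}$, and satisfies:

\smallskip
(G1) there is no tie, $\lambda_0$ is not within $4\delta$ of $\tau$ or $t$, and no factor from $W$ meeting $J_0(r)$ is longer than $\sqrt r$;

(G2) the overshoots of $\Theta_{r-R}=(u,a,v)$ are at most $R/2$;

(G3) neither $u$ nor $v$ ends with a bad word.

\smallskip\noindent
Condition (G1) costs probability $O(r^{-2})$, and (G2) costs $O(2^{-cR}\PP(E))$. For (G3), a given $h$ must start at one of $O(R)$ nodes, determined by their levels, so the cost is $\ll R\,\PP(E)\sum_{h\text{ bad}}s(h)^D=o(1/r)$. So $\PP(E_r\setminus G)\le1/(C_0r)$, and Lemma 10 applies to $G$. Let $\mathcal T$ be the set of values of $\Theta_{r-R}$ on $G$.

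\medskip\noindent{\bf Step 1: each $S(\Theta)$, $\Theta\in\mathcal T$, lies within $2^{-r}$ of $X_t$.} Let $\theta\in G\cap[\Theta]$, and let $\theta'$ continue $\Theta$ on both sides by elements of $K^0$. Outside $\Theta$, the sequence $\theta'$ has only finitely many different windows, all safe, so its values there are below $\tau$. Within $\sqrt r$ letters of the ends of $\Theta$ they are at most $\tau+\delta$, by (G3). Elsewhere they are within $\delta$ of those of $\theta$. By (G1), $m(\theta')=\lambda_0(\theta')<t$. If $X=L$, then $\theta'$ ends with ones on both sides, so $m(\theta')$ is a limit of Markov values of periodic sequences and lies in $L$. The values $\lambda_0(\theta')$ are $2^{-r}$-dense in $S(\Theta)$.

\medskip\noindent{\bf Step 2: most of $X_t$ lies within $2^{1-r}$ of $\bigcup_{\mathcal T}S(\Theta)$.} Consider $x=m(\theta)=\lambda_0(\theta)<t$, with $\theta$ periodic if $X=L$. Such values are dense in $X_t$. We may assume that the word $\theta|_{J_0(r)}=bgb'$ is typical. By (G1) for its companion, $x\le t-\delta$, so all windows of $\theta$ have length $O(r^{1/3})$. Also $g$ has a node at distance between $\sqrt r$ and $2\sqrt r$ from its right end, and this is then a node of $\theta$. What follows it belongs to $K_M$. If $\theta$ is periodic, we can replace everything after a much later node by ones, and obtain an element of $K_L$.

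So $g$ ends with some $h\in W^*$, $|h|\le2\sqrt r$, such that $hb'$ begins an element of $K_X$. Take the shortest such $h$. For fixed $b'$, none of these minimal words is a final block of factors of another, so $\sum_hs(h)^D\ll\sum_h\mu(\phi_{\bar h}(W^\N))\le1$. Apply \eqref{count} with $hb'$ in place of $b'$. It shows that, apart from $\Omega^{-2}2^{2Dr}/r$ words, $|h|$ is bounded in terms of $\Omega$. The same holds on the left.

Let $\Theta\in\mathcal T$ be the piece of the companion. By (G2) and the choice of $R$, it ends before $h$ begins, and similarly on the left. So the word continues $\Theta$ on both sides by beginnings of elements of $K_X$. Hence $\dist(x,S(\Theta))\le2^{1-r}$.

\medskip\noindent{\bf Step 3: the sets $S(\Theta)$ hardly overlap.} Each point of $S(\Theta)$ comes from a word of $\mathcal N_r$. This word determines $\Theta$, whose ends are its first nodes at level at least $r-R$ from the mark. By (G2), the part on $J_0(r-C_2)$ already does so.

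Suppose that points of $S(\Theta)$ and $S(\tilde\Theta)$ come from typical words and are within $2\ve$ of each other. The values $\lambda_0$ of their companions are then within $C_12^{-r}$, so Lemma 11 gives $\tilde\Theta\in\{\Theta,\bar\Theta\}$. Also $S(\bar\Theta)=S(\Theta)$, and only $O(2^{Dr})$ pieces have $\Theta=\bar\Theta$.

Let $U=\bigcup_{\mathcal T}[\Theta]$. It contains $G$ and, by (G1), lies in $E_{r-\sqrt r}$. By Lemma 4a), $|S(\Theta)^\ve|\ll\ve^{1-2D}\PP[\Theta]$, so the sum of these lengths is $\ll\ve^{1-2D}/r$. Any bounded set $A$ satisfies $|A^{y\ve}|\le y|A^\ve|$ for $y\ge1$. Therefore Steps 1--3 give
\begin{equation}\label{sum}
|X_t^\ve|=\frac12\sum_{\Theta\in\mathcal T}|S(\Theta)^\ve|+\text{a negligible term}.
\end{equation}

\medskip\noindent{\bf Step 4: the sum converges.} For $\Theta=\Theta_{r-R}$, let $F$ be the frame $2^{r-R}F_\Theta$ minus its constant term. On $U$ we have $\lambda_0\to t$. By \eqref{P},
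$$\frac{|S(\Theta)^\ve|}{\PP[\Theta]}=(1+o(1))\,\ve^{1-2D}\,\Psi(F),\qquad
\Psi(F)=\text{const}\cdot\frac{\rho^{2D-1}\,|F(K_X\times K_X)^\rho|}{\int|f_1'|^Dd\mu\int|f_2'|^Dd\mu},$$
where $\rho=\Omega2^{-R}$ and the constant depends only on $t$. The function $\Psi$ is continuous on $2^{-R/2}\le|b_i|\le1$, and we set it to zero elsewhere. It is bounded independently of $\Omega$ and $R$.

The set $U$ differs from $E_{r-2\sqrt r}$ by probability $O(1/\Omega r)$. Apart from ties, this last event is determined by $\Theta_{r-\sqrt r}$, whose overshoots are at most $\sqrt r/2$ outside probability $O(r^{-2})$. Conditionally on that piece, $F$ converges in law to $\Lambda^2$, by \eqref{P} and Lemma 5. With Lemma 9b) and \eqref{sum}, we get for all small $\ve$
\begin{equation}\label{final}
\frac{r}{\ve^{1-2D}}\,|X_t^\ve|=\frac\chi4\int\Psi\,d\Lambda^2+O(1/\Omega).
\end{equation}
The integral does not depend on $\ve$, and $r\sim\log_2(1/\ve)$. Since $\Omega$ is arbitrary, the limit $c_X(t)$ exists and is finite. Fix $A$ so that the frames with $|b_1|,|b_2|\ge2^{-A}$ have $\Lambda^2$-measure at least $1/2$. By (S1), $\Psi\gg1$ on these frames, uniformly in $\Omega$ and $R$. So $c_X(t)>0$, which proves the theorem when $D<1/2$.

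\medskip\noindent{\bf The case $D=1/2$.} Define $G$ without Lemma 11. Steps 2 and 4 still give \eqref{final} as an upper bound. For any $\beta_1,\beta_2$, the set $f_1(K_t)\times f_2(K_t)$ has finite one-dimensional Hausdorff measure by Lemma 4a), and both its coordinate projections are null. By Besicovitch's projection theorem [Fa, Chapter 6], almost all its projections are null. By Lemma 5, $|F(K_t^2)|=0$ for $\Lambda^2$-almost every $F$. So $\int\Psi\,d\Lambda^2\to0$ as $R\to\infty$, by bounded convergence. Letting $\Omega\to\infty$ gives $c_X(t)=0$. \qed

\section{Proof of Lemma 1}

Define $\sigma_0$ by $((t-3)/5)^{\sigma_0}=1/2$. The appendix shows that $\sigma_0<D$.

For distinct irrationals $u,x$ and a reduced fraction $p/q\in\mathbb Q\cup\{1/0\}$, put
$$h_{p/q}(u,x)=\frac{|x-u|}{|qx-p|\,|qu-p|},\qquad h=\sup_{p/q}h_{p/q}.$$
For $q\ne0$ we have $h_{p/q}(u,x)=q^{-2}\big|\frac1{x-p/q}-\frac1{u-p/q}\big|$. The function $h$ is invariant under $PGL_2(\Z)$. Every pair is equivalent to one of the form $(-[0;a_{-1},\dots],[a_0;a_1,\dots])$, for which $h=m(\theta)$ [CF]. Call $x$ {\it noble} if its continued fraction ends with ones.

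We use two descriptions of Markov's theory. First, the sequences with $m<3$ are the images of the periodic mechanical words under $0\mapsto11$, $1\mapsto22$ [R]. Second, there is a set of {\it Markov fractions} $p/q$, containing $\Z$ and invariant under $x\mapsto\pm x+1$, with the following properties ([Sp], [Mc]). If $w_q=\frac32-\sqrt{\frac94-q^{-2}}$, then the intervals $[p/q-w_q,p/q+w_q]$ are disjoint, their union is dense, and $h(p/q+w_q,\,p/q+3-w_q)<3$. Let $\mathcal S$ be the complement of the interiors of these intervals.

\medskip\noindent{\bf (A)} {\it For $s\in\mathcal S$ and $\eta>0$ there is a noble $y$ with $|y-s-3|<\eta$ and $h(s,y)<3+\eta$.}

The point $s$ is a limit of distinct Markov fractions. So every block of the sequence attached to $(s,s+3)$ comes from a mechanical word. Any two mechanical factors of length $n$ can be joined by a word all of whose factors of length $n$ are mechanical. Indeed, this holds for a fixed slope by recurrence, each factor persists for nearby slopes, and the set of slopes is connected. So we can change the sequence far to the right so that it ends with ones, while all its blocks of a given large length still come from mechanical words. This proves (A).

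\medskip\noindent{\bf (B)} {\it Let $t'<4$, let $u\in U=[n,n+1]$ with $n\in\Z$, and suppose that $|u-p/q|\ge1/(t'q^2)$ for all $p/q\in U$. If $u\notin\mathcal S$, then some $s\in\mathcal S\cap U$ has $|s-u|\le t'-3$.}

By symmetry we may assume that $p/q<u<s=p/q+w_q$ for a Markov fraction $p/q$. Let $e_0=0$, $e_1=1$ and $e_{k+1}=3qe_k-e_{k-1}$. Then $e_{k+1}\ge2.6\,qe_k$ and $e_k^2+e_{k+1}^2=3qe_ke_{k+1}+1$. The fractions $x_k=p/q+e_{k-1}/(qe_k)$ increase from $p/q$ to $s$, with differences $\Delta_k=1/(qe_ke_{k+1})$. If $x_k<u<x_{k+1}$, then
$$t'\Delta_k\ge(qe_k)^{-2}+(qe_{k+1})^{-2}=3\Delta_k+\Delta_k^2,$$
so $\Delta_k\le t'-3$. Also $s-x_k\le1.2\Delta_k$ and $u-x_k\ge(2qe_k)^{-2}\ge\Delta_k/2$. This proves (B).

\medskip
Now let $B$ be a finite set of words whose concatenations have Markov values less than $t$. By compactness these are at most some $t'\in(3,t)$. Suppose that the conclusion of the lemma fails. Fix a past $u=-[0;a_{-1},\dots]$ made of words of $B$. Then $h(u,x)\le t'$ whenever $1/x\in K(B)$, and $h(u,y)\ge t$ for all noble $y$. We measure diameters and take convex hulls in the coordinate $1/(x-u)$. This coordinate changes affinely when one M\"obius map is applied to both $u$ and $x$.

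Let $Y$ be a compact set of such points $x$, with at least two elements. Take a fraction in its convex hull with $|qu-p|$ minimal, and send it to $\infty$ by an element of $PGL_2(\Z)$. Let $U$ be the integer interval containing the new $u$. By minimality, the ends of $U$ are not in the hull. So the points $a=\min Y\cap(u,\infty)$ and $b=\max Y\cap(-\infty,u)$ lie on opposite sides of $U$. Also $Y\subset[u-t,u+t]$.

For $p/q\in U$, the function $1/(y-p/q)$ is monotone on the arc from $a$ through $\infty$ to $b$. So $h_{p/q}(u,y)\le t'$ on this arc. Taking $y=\infty$ and using (B), we find $s=u+e\in\mathcal S\cap U$ with $|e|\le t'-3<1/2$. For fractions outside $U$, including $\infty$, both $|qu-p|$ and $|qs-p|$ are at least $1$, and hence $h_{p/q}(u,y)\le h_{p/q}(s,y)+|e|$.

If $a<s+3$, the noble number $y$ of (A) would lie on the arc and satisfy $h(u,y)\le t'+\eta<t$ for small $\eta$. So $a\ge s+3$, and symmetrically $b\le s-3$. The two parts of $Y$ therefore have diameters at most $\frac1{3\pm e}-\frac1t$, while $Y$ has diameter at least $2/t$. The two ratios of diameters add up to at most $2(t-3)/5$. By concavity, their $\sigma_0$-th powers add up to at most $1$. Repeating the splitting shows that $K(B)$ has finite $\sigma_0$-dimensional Hausdorff measure, so $HD(K(B))\le\sigma_0$. \qed

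\section{Appendix: the inequality $\sigma_0<D(t)$}

If a set of words, none beginning another, satisfies $\sum(\inf|\phi_w'|)^\sigma>1$ on an invariant interval, then their concatenations form a set of dimension greater than $\sigma$.

Suppose first that $t-3\ge5/32$. The concatenations of $1$ and $22$ have Markov value at most $2+0.733+0.423\le t$. On $[0.366,0.733]$ we have $|\phi_1'|\ge0.33$ and $|\phi_{22}'|\ge1/42$, and this interval contains all numbers with letters $1$ and $2$. As $0.33^{0.3}+42^{-0.3}>1$, we get $D(t)>0.3$. On the other hand $t<\sqrt{12}$ gives $\sigma_0<0.3$.

Suppose now that $t-3<5/32$, so that $\sigma_0<1/5$. Let $e_k=1/(4F_{2k+3}^2)$, where $F_n$ denotes the Fibonacci numbers. Then $e_1=1/100$ and $e_{k+1}\ge e_k/7$. Let $k_0\ge1$ be least with $e_{k_0}\le t-3$, so that $e_{k_0}\ge(t-3)/16$. Consider the words $v_k=2\,1^{2k}\,2$, $k\ge k_0$. By the identity $[0;1,1,y]+[0;2,y]=1$, the value of a concatenation at a letter $2$ has the form
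$$3+[0;2,1^{2l},2,2,\dots]-[0;2,1^{2k-2},2,2,\dots],\qquad k,l\ge k_0.$$
The subtracted term is at least $[0;2,1,1,\dots]$, and the added one exceeds this number by at most $e_l$. So the concatenations lie in $\Sigma_t$. On $[0,1/2]$,
$$|\phi_{v_k}'|\ge(F_{2k+5}+\tfrac12F_{2k+3})^{-2}\ge0.4\,e_k\ge7^{k_0-k}\,\frac{t-3}{40}.$$
The $\sigma_0$-th powers of these bounds add up to $\frac12\,8^{-\sigma_0}/(1-7^{-\sigma_0})$. This exceeds $1$, because $\frac12\,8^{-1/5}+7^{-1/5}>1$. Hence $D(t)>\sigma_0$. \qed

\bigskip\noindent{\bf References}
{\small\parindent0pt\parskip4pt

[ARW] Algom, A., Rodriguez Hertz, F. and Wang, Z. -- Absolutely continuous convolutions and projections of fractal measures -- arXiv:2609.36035.

[BQ] Benoist, Y. and Quint, J.-F. -- Stationary measures and invariant subsets of homogeneous spaces (III) -- Ann. of Math. 178, 2013.

[BS] B\'enard, T. and de Saxc\'e, N. -- Random walks with bounded first moment on finite-volume spaces -- Geom. Funct. Anal. 32, 2022.

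[CF] Cusick, T. and Flahive, M. -- The Markoff and Lagrange spectra -- Math. Surveys Monogr. 30, AMS, 1989.

[EGMR] Erazo, H., Guti\'errez-Romo, R., Moreira, C.G. and Roma\~na, S. -- Fractal dimensions of the Markov and Lagrange spectra near 3 -- arXiv:2208.14830.

[EJM] Erazo, H., Jeffreys, L. and Moreira, C.G. -- On the classical Lagrange and Markov spectra: new results on the local dimension and the geometry of the difference set -- preprint, 2024.

[Fa] Falconer, K. -- The geometry of fractal sets -- Cambridge University Press, 1986.

[Ho] Hochman, M. -- On self-similar sets with overlaps and inverse theorems for entropy -- Ann. of Math. 180, 2014.

[La1] Lalley, S. -- Regenerative representation for one-dimensional Gibbs states -- Ann. Probab. 14, 1986.

[La2] Lalley, S. -- Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits -- Acta Math. 163, 1989.

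[Li] Li, J. -- Fourier decay, renewal theorem and spectral gaps for random walks on split semisimple Lie groups -- Ann. Sci. \'Ec. Norm. Sup\'er. 55, 2022.

[LP] Lapidus, M. and Pomerance, C. -- The Riemann zeta-function and the one-dimensional Weyl--Berry conjecture for fractal drums -- Proc. London Math. Soc. 66, 1993.

[LS] Li, J. and Sahlsten, T. -- Fourier transform of self-affine measures -- Adv. Math. 374, 2020.

[Mc] McShane, G. -- Simple geodesics and a series constant over Teichm\"uller space -- Invent. Math. 132, 1998.

[MMPV] Matheus, C., Moreira, C.G., Pollicott, M. and Vytnova, P. -- Hausdorff dimension of Gauss--Cantor sets and two applications to classical Lagrange and Markov spectra -- Adv. Math. 409, 2022.

[Mo] Moreira, C.G. -- Geometric properties of the Markov and Lagrange spectra -- Ann. of Math. 188, 2018.

[MU] Mauldin, R.D. and Urba\'nski, M. -- Graph directed Markov systems -- Cambridge University Press, 2003.

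[MV] Moreira, C.G. and Silva Villamil, C.C. -- Concentration of dimension in extremal points of left-half lines in the Lagrange spectrum -- arXiv:2309.14646.

[PSS] Peres, Y., Simon, K. and Solomyak, B. -- Self-similar sets of zero Hausdorff measure and positive packing measure -- Israel J. Math. 117, 2000.

[R] Reutenauer, C. -- From Christoffel words to Markoff numbers -- Oxford University Press, 2019.

[Sp] Springborn, B. -- The worst approximable rational numbers -- arXiv:2209.15542.
\par}

\end{document}
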